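\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\E}[1]{\mathbb{E}\left\{ #1 \right\}}
\newcommand{\mydet}[1]{\mathrm{det}\left[ #1 \right]}
\newcommand{\del}[1]{\delta_{\{ #1 \}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\labelenumi}{(\alph{enumi})}

\title{Ensembles for multivariate polynomial convolutions\\ (and how small they can be)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

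\begin{abstract}
Marcus proved a ``local'' and a ``global'' convolution identity for uniformly random signed permutation matrices. We characterize the real random matrices that satisfy each of them. The local identity holds exactly for the minor-orthogonal ensembles, and the smallest support of such an $m\times m$ ensemble is $\binom{2m}{m}$, up to a factor of at most $m/2+1$. The global identity holds for every irreducible reflection group, including the standard representation of the symmetric group. It does not hold for all minor-orthogonal ensembles, as Marcus suspected it would: for orthogonal matrices, minor-orthogonality suffices with two variables but not with three. Finally, for large $d$ we construct a distribution on at most $(d!)^{0.95}$ orthogonal $d\times d$ matrices that satisfies both identities.
\end{abstract}

\section{Introduction}\label{sec:intro}

Our aim is to determine which random matrices satisfy the two ``master'' convolution theorems of Marcus \cite{marcus}, and to bound how few values such a random matrix can take.

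We begin with notation. Let $\MM_{m,n}$ be the set of real $m\times n$ matrices. An \emph{ensemble} is a random matrix with bounded support, and its \emph{size} is the cardinality of the support. An ensemble is \emph{orthogonal} if its values are orthogonal matrices. For $\alpha\in\N^n$ put $|\alpha|=\sum_i\alpha_i$, $x^\alpha=\prod_i x_i^{\alpha_i}$ and $\alpha!=\prod_i\alpha_i!$. For forms $p=\sum p_\alpha x^\alpha$ and $q=\sum q_\alpha x^\alpha$ of degree $d$, set
\[
[p\star q](x)=\frac{1}{d!}\sum_\alpha p_\alpha q_\alpha\,\alpha!\,x^\alpha .
\]
Let $L_m^{x,y}$ be the linear operator that multiplies $x^iy^j$ by $\frac{(m-i)!(m-j)!}{m!(m-i-j)!}$ if $i+j\le m$, and by $0$ otherwise.

We call an ensemble $R\in\MM_{m,m}$ \emph{local} if
\begin{equation}\label{eq:local}
\E{\mydet{U+(xA_1+yA_2R)(B_1+R^TB_2)}}=L_m^{x,y}\left\{\mydet{U+xA_1B_1+yA_2B_2}\right\}
\end{equation}
for all $d$ and all $A_1,A_2\in\MM_{d,m}$, $B_1,B_2\in\MM_{m,d}$ and $U\in\MM_{d,d}$. We call an ensemble $Q\in\MM_{d,d}$ \emph{$n$-global} if
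\begin{equation}\label{eq:global}
\E{\mydet{\sum_{i=1}^n x_iA_iQB_iQ^T}}=\mydet{\sum_{i=1}^n x_iA_i}\star\mydet{\sum_{i=1}^n x_iB_i}
\end{equation}
for all $A_i,B_i\in\MM_{d,d}$, and \emph{global} if it is $n$-global for every $n$. Lastly, as in \cite{marcus,ffc}, an ensemble $R\in\MM_{m,m}$ is \emph{minor-orthogonal} if its minors satisfy
\[
\E{[R]_{S,T}[R]_{S',T'}}=\binom{m}{|S|}^{-1}\del{S=S'}\del{T=T'}
\]
whenever $|S|=|T|$ and $|S'|=|T'|$. This definition does not require $R$ to be orthogonal.

The main theorems of \cite{marcus} say that a uniformly random signed permutation matrix is local and global. Marcus showed more generally that minor-orthogonal ensembles are local. He suspected that they are also global, and singled out the standard representation of the symmetric group as the notable undecided case. That ensemble, of size $(m+1)!$ in dimension $m$, was also the smallest minor-orthogonal ensemble he knew.

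Our first theorem gives the converse of his local theorem, and finds the least possible size up to a linear factor.

\begin{theorem}[Local]\label{thm:local}
Let $m\ge1$.
\begin{enumerate}
\item An ensemble in $\MM_{m,m}$ is local if and only if it is minor-orthogonal.
\item The least size $N_m$ of such an ensemble satisfies
\[
\binom{2m}{m}\le N_m\le\left(\left\lfloor \frac m2\right\rfloor+1\right)\binom{2m}{m}.
\]
\end{enumerate}
\end{theorem}

The second theorem proves the global identity in the case Marcus singled out, and disproves it for general minor-orthogonal ensembles. We write $\pm Q$ for the product of $Q$ with an independent uniform sign.

\begin{theorem}[Global]\label{thm:global}
Let $d\ge1$.
\begin{enumerate}
\item An ensemble $Q\in\MM_{d,d}$ is global if and only if it is $d$-global, and if and only if
\begin{equation}\label{eq:waring}
\mydet{X}=\E{\mydet{Q}\tr(Q^TX)^d}\qquad\text{for all }X\in\MM_{d,d}.
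\end{equation}
\item Haar measure on a compact subgroup of $O(d)$ is global whenever the subgroup contains an irreducible finite reflection group. In particular, the standard representation of $S_{d+1}$ is global.
\item An orthogonal ensemble $Q$ is $2$-global if and only if $\pm Q$ is minor-orthogonal.
\item Whenever $2\le n<d$, there is a minor-orthogonal ensemble of $d\times d$ signed permutation matrices that is $n$-global but not $(n+1)$-global.
\end{enumerate}
\end{theorem}

The third theorem bounds the size needed for the global identity. A fixed number of variables needs only exponential size. With all variables, signed permutation matrices need factorial size, but general orthogonal matrices save a power of $d!$.

\begin{theorem}[Small global ensembles]\label{thm:small}
The following hold for ensembles in $\MM_{d,d}$.
\begin{enumerate}
\item For every $n\ge2$ there is an $n$-global ensemble of at most $(2n^2)^d$ signed permutation matrices. Every orthogonal $n$-global ensemble has size at least $\frac12\binom{2d}{d}$.
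\item A global ensemble of signed permutation matrices has size at least $d\cdot d!$. This size is attained if there is a Hadamard matrix of order $d$.
\item There is an orthogonal ensemble that is both local and global and has size at most $C^dd^{\,0.948d}$, where $C$ is an absolute constant. For large $d$ this is less than $(d!)^{0.95}$.
\end{enumerate}
\end{theorem}

We do not know whether the size in (c) can be reduced to $2^{O(d)}$.

Earlier quadrature results of this kind concern the univariate convolutions: see Marcus, Spielman and Srivastava \cite{ffc,if4}, Hall, Puder and Sawin \cite{hps}, and Campbell and Yin \cite{cy}. Reflection groups enter \cite{hps} through Steinberg's theorem on exterior powers, which gives minor-orthogonality. By Theorem~\ref{thm:global}(d), that property is too weak for our purpose.

Equation~\eqref{eq:waring} also connects the problem with expressions of the determinant as a linear combination of powers of linear forms. Johns and Teitler \cite{jt} found a complex one with $d\cdot d!$ terms, and the construction in Theorem~\ref{thm:small}(b) is a real version of theirs. The asymptotically shorter ones of Houston, Goucher and Johnston \cite{hgj} and of Ju, Choi and Kim \cite{jck} still have $d^{(1-o(1))d}$ terms. They are also free of our two constraints, that the matrices be orthogonal and that the weights be probabilities.

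Section~\ref{sec:tools} collects the linear algebra that we need. Section~\ref{sec:mo} constructs small minor-orthogonal ensembles, and Sections~\ref{sec:local} and~\ref{sec:global} prove Theorems~\ref{thm:local} and~\ref{thm:global}. Section~\ref{sec:apps} applies them to specific convolutions. We prove Theorem~\ref{thm:small} in Section~\ref{sec:small} and end with open problems in Section~\ref{sec:open}.

\section{The tools}\label{sec:tools}

\subsection{General}

We write $[d]=\{1,\dots,d\}$, and $\overline S$ for the complement of a set $S$. A \emph{coloring} is a map $c:[d]\to[n]$. Its \emph{type} is the vector $\alpha$ with $\alpha_i=|c^{-1}(i)|$. There are $d!/\alpha!$ colorings of type $\alpha$.

A signed permutation matrix is written $P_\pi E_\chi$, where $P_\pi e_j=e_{\pi(j)}$ and $E_\chi$ is diagonal with entries $\chi_j=\pm1$. From \cite{marcus} we use the fact that the uniform distribution on these matrices is minor-orthogonal, local and global.

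\subsection{Matrices}

The minor of $A$ with rows $S$ and columns $T$ is $[A]_{S,T}$, and the empty minor is $1$. We use three classical facts \cite{horn}.
\begin{itemize}
\item Cauchy--Binet: $[AB]_{S,T}=\sum_K[A]_{S,K}[B]_{K,T}$.
\item $\mydet{U+X}$ is a linear combination of the minors of $X$, with coefficients that depend only on $U$.
\item Jacobi: if $Q$ is orthogonal, then $\mydet{Q}[Q]_{\overline S,\overline T}=\pm[Q]_{S,T}$, with a sign that depends only on $S$ and $T$.
\end{itemize}

For $R\in\MM_{m,m}$, let $v(R)$ be the vector of all its minors. It has length $\sum_k\binom mk^2=\binom{2m}{m}$. Put
\[
\widehat R=\begin{bmatrix} I\\ R\end{bmatrix}\in\MM_{2m,m}.
\]
Each minor of $\widehat R$ is identically zero or, up to a fixed sign, a minor of $R$. Write $[\widehat R]_J$ for the maximal minor with row set $J$. If $J$ consists of the rows $\overline T$ of $I$ and the rows $S$ of $R$, then $[\widehat R]_J=\pm[R]_{S,T}$. So the maximal minors of $\widehat R$ list the entries of $v(R)$ once each, up to fixed signs.

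\subsection{Tensors}

For a word $w\in[d]^d$ let $e_w=e_{w_1}\otimes\dots\otimes e_{w_d}$. These form an orthonormal basis of $(\R^d)^{\otimes d}$. We regard wedge products as tensors:
\[
v_1\wedge\dots\wedge v_a=\sum_{\sigma\in S_a}\sgn(\sigma)\,v_{\sigma(1)}\otimes\dots\otimes v_{\sigma(a)}.
\]
Let $\eps=e_1\wedge\dots\wedge e_d$, so that $X^{\otimes d}\eps=\mydet{X}\eps$. Let $\Pi=\eps\eps^T/d!$ be the orthogonal projection onto $\R\eps$. To an ensemble $Q\in\MM_{d,d}$ we attach the operator
\[
\Phi_Q=\E{\mydet{Q}\,Q^{\otimes d}}.
\]

Let $\alpha\in\N^n$ with $|\alpha|=d$, and cut $[d]$ into consecutive intervals $I_1,\dots,I_n$ of lengths $\alpha_1,\dots,\alpha_n$. The subspace
\[
\Lambda^\alpha=\Lambda^{\alpha_1}\R^d\otimes\dots\otimes\Lambda^{\alpha_n}\R^d\subseteq(\R^d)^{\otimes d}
\]
contains $\eps$ and is preserved by both $\Phi_Q$ and $\Pi$.

A \emph{splitting} of type $\alpha$ is an ordered orthogonal decomposition $W=(W_1,\dots,W_n)$ of $\R^d$ with $\dim W_i=\alpha_i$. Choose an orthonormal basis $(q_j)_{j\in I_i}$ of each $W_i$, and put
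\[
\omega(W)=\mydet{q_1\ \cdots\ q_d}\ \bigotimes_{i=1}^n\ \bigwedge_{j\in I_i}q_j\ \in\Lambda^\alpha .
\]
A change of these bases multiplies the determinant and the tensor by the same sign, so $\omega(W)$ depends only on $W$. We have $\langle\eps,\omega(W)\rangle=\alpha!$. Hence, for every orthogonal matrix $Q$,
\begin{equation}\label{eq:omega}
\omega(QW)=\mydet{Q}\,Q^{\otimes d}\omega(W)
\qquad\text{and}\qquad
\Pi\,\omega(W)=\frac{\alpha!}{d!}\,\eps .
\end{equation}

A coloring $c$ gives the \emph{coordinate splitting} $W^c$, whose $i$th part is spanned by the $e_j$ with $c(j)=i$. The tensor $\omega(W^c)$ is the sum of $\sgn(\sigma)e_\sigma$ over the permutations with $\sigma(I_i)=c^{-1}(i)$ for all $i$. So the tensors $\omega(W^c)$ of a given type are linearly independent, and
\begin{equation}\label{eq:laplace}
\sum_{c\text{ of type }\alpha}\omega(W^c)=\eps .
\end{equation}

\section{Minor-orthogonality}\label{sec:mo}

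We build a small minor-orthogonal ensemble in two steps. The first produces a random matrix whose minors are orthonormal. It uses the determinantal (or volume sampling) measure on subsets, and the computation is of the kind that underlies the mean projection theorem for that measure \cite{lyons,kl}.

\begin{lemma}\label{lem:dpp}
There is an ensemble $Z\in\MM_{m,m}$ of size at most $\binom{2m}{m}$ with $\E{v(Z)v(Z)^T}=I$.
\end{lemma}
\begin{proof}
Take an $m\times 2m$ Vandermonde matrix with distinct nodes. Orthonormalize its rows and complete them to an orthogonal matrix $O\in\MM_{2m,2m}$. Every $m\times m$ minor in the first $m$ rows of $O$ is then nonzero.

For an $m$-subset $K\subseteq[2m]$, let $F_K$ and $G_K$ be the top and bottom halves of the columns of $O$ indexed by $K$. Choose $K$ with probability $\mydet{F_K}^2$. These numbers sum to $1$ by Cauchy--Binet. Let $Z=Z_K=G_KF_K^{-1}$.

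The matrix $\widehat{Z_K}F_K$ consists of the columns $K$ of $O$, so $[\widehat{Z_K}]_J\,\mydet{F_K}=[O]_{J,K}$. Therefore
\[
\E{[\widehat Z]_J[\widehat Z]_{J'}}=\sum_K[O]_{J,K}[O]_{J',K}=[OO^T]_{J,J'}=\del{J=J'}. \qedhere
\]
\end{proof}

The second step corrects the second moments by a random scalar.

\begin{lemma}\label{lem:gauss}
There is a positive random variable $s$, taking $\lfloor m/2\rfloor+1$ values, such that $\E{s^{2k}}=\binom mk^{-1}$ for $0\le k\le m$.
\end{lemma}
\begin{proof}
Gauss--Legendre quadrature on $[0,1]$ with $\lfloor m/2\rfloor+1$ nodes has nodes $t_j\in(0,1)$ and weights $w_j>0$, and it is exact for polynomials of degree at most $m$. Give the value $\sqrt{t_j/(1-t_j)}$ the mass $(m+1)w_j(1-t_j)^m$. The moment of order $2k$ is
\[
(m+1)\sum_jw_jt_j^k(1-t_j)^{m-k}=(m+1)\int_0^1t^k(1-t)^{m-k}\,dt=\binom mk^{-1}.
\]
The case $k=0$ shows that the masses sum to $1$.
\end{proof}

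\begin{corollary}\label{cor:mo}
The least size of a minor-orthogonal ensemble in $\MM_{m,m}$ lies between $\binom{2m}{m}$ and $(\lfloor m/2\rfloor+1)\binom{2m}{m}$.
\end{corollary}
\begin{proof}
Take $s$ and $Z$ independent. Since $[sZ]_{S,T}=s^{|S|}[Z]_{S,T}$, the two lemmas show that $sZ$ is minor-orthogonal.

Conversely, if $R$ is minor-orthogonal, then $\E{v(R)v(R)^T}$ is a positive diagonal matrix of order $\binom{2m}{m}$. Each value of $R$ contributes a matrix of rank one to this expectation, so there are at least $\binom{2m}{m}$ values.
\end{proof}

\section{The local theorem}\label{sec:local}

It remains to show that local and minor-orthogonal ensembles are the same. One direction is in \cite{marcus}. Our ensemble $sZ$ need not be orthogonal, so we include an argument that makes no use of $RR^T=I$.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Put $A=\begin{bmatrix}xA_1&yA_2\end{bmatrix}$ and $B=\begin{bmatrix}B_1\\B_2\end{bmatrix}$. The determinant on the left of \eqref{eq:local} is $\det[U+A\widehat R\widehat R^TB]$. It is a linear combination of the minors
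\[
[A\widehat R\widehat R^TB]_{S,T}=\sum_{J,K,J'}[A]_{S,J}\,[\widehat R]_{J,K}\,[\widehat R]_{J',K}\,[B]_{J',T},
\]
and hence a quadratic form in $v(R)$. Its expectation is therefore the same for all minor-orthogonal ensembles. One of these, the uniform signed permutation matrix, is local. So all of them are.

Conversely, suppose that $R$ is local. Take $d=m$ and $U=0$. Let $\begin{bmatrix}A_1&A_2\end{bmatrix}$ consist of the rows $J$ of the $2m\times2m$ identity matrix, and let $B$ consist of its columns $J'$. At $x=y=1$ the left side of \eqref{eq:local} is $\mathbb{E}\{[\widehat R]_J[\widehat R]_{J'}\}$. The right side does not depend on the ensemble. So $\E{v(R)v(R)^T}$ is the same as for a uniform signed permutation matrix, and $R$ is minor-orthogonal.

This proves (a), and (b) follows from Corollary~\ref{cor:mo}.
\end{proof}

\section{The global theorem}\label{sec:global}

We first give a criterion that applies to each number of variables separately.

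\begin{lemma}\label{lem:crit}
An ensemble $Q\in\MM_{d,d}$ is $n$-global if and only if $\Phi_Q=\Pi$ on $\Lambda^\alpha$ for every $\alpha\in\N^n$ with $|\alpha|=d$. In that case $Q^T$ is also $n$-global.
\end{lemma}
\begin{proof}
Write $A^{\otimes\alpha}=A_1^{\otimes\alpha_1}\otimes\dots\otimes A_n^{\otimes\alpha_n}$. The mixed discriminant $\langle\eps,(X_1\otimes\dots\otimes X_d)\eps\rangle$ is symmetric and multilinear in the $X_j$, and it equals $d!\,\mydet{X}$ when every $X_j$ is $X$. Hence the coefficient of $x^\alpha$ in $\mydet{\sum_ix_iA_i}$ is $\langle\eps,A^{\otimes\alpha}\eps\rangle/\alpha!$.

Since $(Q^T)^{\otimes d}\eps=\mydet{Q}\eps$, the coefficients of $x^\alpha$ on the two sides of \eqref{eq:global} are
\[
\frac1{\alpha!}\langle\eps,A^{\otimes\alpha}\,\Phi_Q\,B^{\otimes\alpha}\eps\rangle
\qquad\text{and}\qquad
\frac1{\alpha!}\langle\eps,A^{\otimes\alpha}\,\Pi\,B^{\otimes\alpha}\eps\rangle .
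\]

The vectors $B^{\otimes\alpha}\eps$ lie in $\Lambda^\alpha$, and they span it. To see this, take any $v_1,\dots,v_d\in\R^d$, and let $B_i$ send $e_j$ to $v_j$ for $j\in I_i$ and to $0$ otherwise. Then $B^{\otimes\alpha}\eps=\bigotimes_i\bigwedge_{j\in I_i}v_j$. The same applies to the vectors $(A^{\otimes\alpha})^T\eps$.

So $Q$ is $n$-global if and only if $\langle u,(\Phi_Q-\Pi)v\rangle=0$ for all $\alpha$ and all $u,v\in\Lambda^\alpha$. This condition is unchanged by transposing $Q$. It is equivalent to the stated one because $\Phi_Q-\Pi$ preserves $\Lambda^\alpha$.
\end{proof}

When $n\ge d$, one of the spaces $\Lambda^\alpha$ is all of $(\R^d)^{\otimes d}$. Thus
\begin{equation}\label{eq:crit}
Q\text{ is global}\iff Q\text{ is $d$-global}\iff\Phi_Q=\Pi .
\end{equation}
The next lemma will verify the last condition for reflection groups.

\begin{lemma}\label{lem:refl}
Let $u_1,\dots,u_d$ be a basis of $\R^d$ consisting of unit vectors, and let $s_i$ be the reflection in $u_i^\perp$. Assume that the graph on $[d]$ which joins $i\ne j$ when $\langle u_i,u_j\rangle\ne0$ is connected. If $\tau\in(\R^d)^{\otimes d}$ satisfies $s_i^{\otimes d}\tau=-\tau$ for all $i$, then $\tau\in\R\eps$.
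\end{lemma}
\begin{proof}
Write $\tau=\sum_wt_wu_w$, where $u_w=u_{w_1}\otimes\dots\otimes u_{w_d}$. The reflection $s_i$ acts trivially on $\R^d/\R u_i$. So the image of $\tau$ in $(\R^d/\R u_i)^{\otimes d}$ equals its own negative, which means that $t_w=0$ whenever $w$ omits the letter $i$. This holds for every $i$, so only permutation words occur in $\tau$.

Let $w$ be a permutation word and let $i\ne j$. Form $w'$ from $w$ by exchanging the letters $i$ and $j$. Form $z$ from $w$ by replacing $j$ with $i$. We have
\[
s_iu_i=-u_i\qquad\text{and}\qquad s_iu_k=u_k-2\langle u_i,u_k\rangle u_i\quad(k\ne i),
\]
so $s_i$ can only keep a letter or turn it into $i$. Hence $w$ and $w'$ are the only permutation words that contribute to the coefficient of $u_z$ in $s_i^{\otimes d}\tau$. That coefficient is
\[
2\langle u_i,u_j\rangle(t_w+t_{w'}).
\]
It also equals $-t_z=0$. Therefore $t_{w'}=-t_w$ whenever $i$ and $j$ are adjacent.

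The transpositions along the edges of a connected graph generate $S_d$. So $t_w$ is proportional to $\sgn(w)$, and $\tau$ is a multiple of $u_1\wedge\dots\wedge u_d$.
\end{proof}

For the counterexamples we use uniform signs and non-uniform permutations. Call a random permutation $\pi\in S_d$ \emph{$n$-mixing} if, for every coloring $c:[d]\to[n]$, the coloring $c\circ\pi^{-1}$ is uniform among those of the same type. This is a weighted form of the transitivity on ordered set partitions studied by Martin and Sagan \cite{ms}.

\begin{lemma}\label{lem:mix}
Let $\chi$ be uniform on $\{\pm1\}^d$. Then $\Phi_{E_\chi}$ fixes $e_w$ if $w$ is a permutation and kills it otherwise. If $\pi$ is independent of $\chi$, then $P_\pi E_\chi$ is $n$-global if and only if $\pi$ is $n$-mixing.
\end{lemma}
\begin{proof}
The operator $\Phi_{E_\chi}$ multiplies $e_w$ by $\mathbb{E}\{\prod_j\chi_j\prod_i\chi_{w_i}\}$. This is $1$ if every letter occurs in $w$ an odd number of times, and $0$ otherwise. As $w$ has length $d$, the first case occurs exactly for permutations.

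Let $Q=P_\pi E_\chi$, so that $\Phi_Q=\Phi_{P_\pi}\Phi_{E_\chi}$. The space $\Lambda^\alpha$ has the basis $\bigotimes_i\bigwedge_{j\in S_i}e_j$, where $|S_i|=\alpha_i$. If two of the sets $S_i$ meet, then both $\Phi_Q$ and $\Pi$ kill this vector. The remaining basis vectors are $\pm\omega(W^c)$, for the colorings $c$ of type $\alpha$. By \eqref{eq:omega} and \eqref{eq:laplace},
\[
\Phi_Q\,\omega(W^c)=\E{\omega\big(W^{c\circ\pi^{-1}}\big)}
\qquad\text{and}\qquad
\Pi\,\omega(W^c)=\frac{\alpha!}{d!}\sum_{c'\text{ of type }\alpha}\omega(W^{c'}).
\]
By linear independence, these agree exactly when $c\circ\pi^{-1}$ is uniform. Now apply Lemma~\ref{lem:crit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
(a) The two sides of \eqref{eq:waring} are $\tr(\Pi^TX^{\otimes d})$ and $\tr(\Phi_Q^TX^{\otimes d})$. Both $\Pi$ and $\Phi_Q$ are symmetric tensors in $\MM_{d,d}^{\otimes d}$, and the powers $X^{\otimes d}$ span the symmetric tensors. So \eqref{eq:waring} is equivalent to $\Phi_Q=\Pi$, and \eqref{eq:crit} applies.

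(b) Let $Q$ be Haar distributed on a compact group $G\subseteq O(d)$. Then $\Phi_Q$ is the orthogonal projection onto
\[
\{\tau:\ g^{\otimes d}\tau=\mydet{g}\,\tau\text{ for all }g\in G\},
\]
a space that contains $\eps$. The simple roots of an irreducible finite reflection group form a basis with a connected Coxeter graph \cite{humphreys}. So Lemma~\ref{lem:refl} shows that this space is $\R\eps$, and $\Phi_Q=\Pi$.

(c) Let $P$ be a uniform signed permutation matrix, so that $\Phi_P=\Pi$. The matrix entries of $\Phi_Q$ on $\Lambda^{(a,d-a)}$ are
\[
\E{\mydet{Q}\,[Q]_{S,T}\,[Q]_{\overline{S'},\overline{T'}}}=\pm\,\E{[Q]_{S,T}[Q]_{S',T'}},
\]
where $S,T,S',T'$ all have size $a$ and we have used Jacobi's identity. By Lemma~\ref{lem:crit}, $Q$ is $2$-global if and only if
\begin{equation}\label{eq:kl}
\E{\Lambda^kQ\otimes\Lambda^\ell Q}=\E{\Lambda^kP\otimes\Lambda^\ell P}
\end{equation}
holds whenever $k=\ell$.

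By Pieri's rule \cite[Lecture 6]{fh}, the $GL_d$-module $\Lambda^k\R^d\otimes\Lambda^\ell\R^d$ is the direct sum of the Schur modules with column lengths $(k+\ell-j,j)$, for $0\le j\le\min\{k,\ell\}$. If $k+\ell=2a$, it is therefore isomorphic to a submodule of $\Lambda^a\R^d\otimes\Lambda^a\R^d$. So \eqref{eq:kl} holds for all $k=\ell$ if and only if it holds for all even $k+\ell$.

Replacing $Q$ by $\pm Q$ does not change the left side of \eqref{eq:kl} when $k+\ell$ is even. When $k+\ell$ is odd it makes the left side zero, and the right side is zero too. Thus $Q$ is $2$-global exactly when $\pm Q$ satisfies \eqref{eq:kl} for all $k$ and $\ell$. This is minor-orthogonality.

(d) Regard $S_{n+1}$ as the subgroup of $S_d$ that moves only the first $n+1$ points. Give $\pi\in S_d$ the probability
\[
\frac{1+\sgn(\pi)\del{\pi\in S_{n+1}}}{d!},
\]
and let $Q=P_\pi E_\chi$ with independent uniform signs.

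A coloring $c$ with $n$ colors is preserved by some transposition $\sigma\in S_{n+1}$. The permutations $\pi$ and $\pi\sigma$ send $c$ to the same coloring and have opposite signs. So the sign terms cancel, and $\pi$ is $n$-mixing.

Now let $c:[d]\to[n+1]$ be injective on $[n+1]$, and let $\alpha$ be its type. The identity is the only element of $S_{n+1}$ that preserves $c$. Hence $c\circ\pi^{-1}=c$ with probability $(\alpha!+1)/d!$, and $\pi$ is not $(n+1)$-mixing.

By Lemma~\ref{lem:mix}, $Q$ is $n$-global but not $(n+1)$-global. In particular it is $2$-global. Since $Q$ and $\pm Q$ have the same distribution, $Q$ is minor-orthogonal by (c).
\end{proof}

\begin{example}
For $d\ge3$ and $n=d-1$, the ensemble in (d) is uniform on the group of matrices $P_\pi E_\chi$ with $\pi$ even. So the global identity fails even for minor-orthogonal groups. Explicitly, with $A_i=B_i=e_ie_i^T$ for $i\in[d]$, the left side of \eqref{eq:global} is $\frac{2}{d!}x_1\cdots x_d$ and the right side is $\frac1{d!}x_1\cdots x_d$.
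\end{example}

\section{Applications}\label{sec:apps}

\subsection{Permutation matrices}

Marcus, Spielman and Srivastava \cite{if4} computed the expected characteristic polynomial of $A+PBP^T$, where $P$ is a uniform permutation matrix and $A,B$ are symmetric with constant row sums. Here is the multivariate version.

\begin{corollary}
For $i\in[n]$, let $A_i,B_i\in\MM_{d+1,d+1}$. Suppose that all row and column sums of $A_i$ equal $a_i$, and that those of $B_i$ equal $b_i$. Let $p$ and $q$ be the determinants of $\sum_ix_iA_i$ and $\sum_ix_iB_i$ restricted to $\one^\perp$, where $\one$ is the all-ones vector. Then
\[
\frac1{(d+1)!}\sum_{\pi\in S_{d+1}}\mydet{\sum_ix_iA_iP_\pi B_iP_\pi^T}=\Big(\sum_ia_ib_ix_i\Big)[p\star q](x).
\]
\end{corollary}
\begin{proof}
All the matrices preserve both $\R\one$ and $\one^\perp$. The first subspace contributes the linear factor. On the second, apply Theorem~\ref{thm:global}(b).
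\end{proof}

\subsection{Univariate convolutions}

Let $p$ and $q$ be the characteristic polynomials of $A,B\in\MM_{d,d}$. When $R$ is a uniform signed permutation matrix, the additive and multiplicative convolutions of \cite{ffc} are
\begin{equation}\label{eq:uni}
p\boxplus q=\E{\mydet{xI-A-RBR^T}}
\quad\text{and}\quad
p\boxtimes q=\E{\mydet{xI-ARBR^T}}.
\end{equation}

\begin{corollary}
The least size of an ensemble that satisfies \eqref{eq:uni} for all $A,B\in\MM_{d,d}$ lies between $\binom{d}{\lfloor d/2\rfloor}^2$ and $(\lfloor d/2\rfloor+1)\binom{2d}{d}$. In particular, it is $4^d$ up to a polynomial factor.
\end{corollary}
\begin{proof}
As in Section~\ref{sec:local}, both determinants are quadratic forms in $v(R)$. So every minor-orthogonal ensemble satisfies \eqref{eq:uni}, and Corollary~\ref{cor:mo} gives the upper bound.

For the lower bound let $k=\lfloor d/2\rfloor$. For a $k$-set $S$, let $C_S$ consist of the columns $S$ of the identity matrix. With $A=C_{S'}C_S^T$ and $B=C_TC_{T'}^T$, the coefficient of $x^{d-k}$ in the second determinant is $(-1)^k[R]_{S,T}[R]_{S',T'}$. So \eqref{eq:uni} forces the $\binom dk^2$ minors of order $k$ to be nonzero, pairwise orthogonal functions on the support of $R$.
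\end{proof}

\subsection{Generalized singular values}

The main application in \cite{marcus} is a formula for
\begin{equation}\label{eq:gsvd}
\E{\mydet{xI+yY_1^TY_1+zY_2^TY_2}},\qquad Y_i=M_i+R_iN_iQ,
\end{equation}
where $M_i,N_i$ are fixed matrices and $R_1,R_2,Q$ are independent uniform signed permutation matrices.

\begin{corollary}
The polynomial \eqref{eq:gsvd} is unchanged if $R_1,R_2,Q$ are replaced by any independent ensembles such that $R_1,R_2$ are minor-orthogonal and $Q$ is orthogonal and $5$-global.
\end{corollary}
\begin{proof}
We follow \cite{marcus}. Replace $yY_1^T$ by $sM_1^T+tQ^TN_1^TR_1^T$, and replace $zY_2^T$ by $uM_2^T+vQ^TN_2^TR_2^T$. Applying \eqref{eq:local} to $R_1^T$ and $R_2^T$ gives a fixed linear operator applied to
\[
\E{\mydet{xI+sM_1^TM_1+uM_2^TM_2+tQ^TN_1^TN_1Q+vQ^TN_2^TN_2Q}}.
\]
Since $Q^TQ=I$, this is an instance of \eqref{eq:global} in five variables for the ensemble $Q^T$. It is therefore independent of the choice of $Q$. Finally, set $s=t=y$ and $u=v=z$.
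\end{proof}

By Theorems~\ref{thm:local}(b) and~\ref{thm:small}(a), each of the three ensembles can be taken to have size exponential in its dimension.

\section{Small global ensembles}\label{sec:small}

\subsection{Signed permutation matrices}

\begin{proof}[Proof of Theorem~\ref{thm:small}(a) and (b)]
(a) The condition that $\pi$ be $n$-mixing is a system of at most $n^{2d}$ linear equations in the probabilities of the permutations, one for each pair of colorings of the same type. These equations force the total mass to be $1$, and the uniform distribution is a nonnegative solution. By Carath\'eodory's theorem there is a nonnegative solution with at most $n^{2d}$ nonzero entries. Lemma~\ref{lem:mix} then gives an $n$-global ensemble of size at most $2^dn^{2d}$.

If $Q$ is orthogonal and $2$-global, then $\pm Q$ is minor-orthogonal and has at most twice the size of $Q$. So Corollary~\ref{cor:mo} gives the lower bound.

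(b) Let $Q=P_\pi E_\chi$, where $\pi$ and $\chi$ have any joint distribution. Then
\begin{equation}\label{eq:word}
\Phi_Qe_w=\mathbb{E}\Big\{\sgn(\pi)\prod_j\chi_j\prod_i\chi_{w_i}\ e_{\pi\circ w}\Big\}.
\end{equation}
Suppose that $\Phi_Q=\Pi$. Taking $w=(1,\dots,d)$ shows that $\pi$ is uniform. Next let $w$ contain $i$ twice, omit $j$, and contain every other letter once. The product of the $\chi$'s in \eqref{eq:word} is then $\chi_i\chi_j$, the word $\pi\circ w$ determines $\pi$, and $\Pi e_w=0$. It follows that $\E{\chi\chi^T\mid\pi}=I$. So each of the $d!$ permutations occurs with at least $d$ sign vectors.

Conversely, let $\pi$ be uniform, and let $\chi$ be an independent uniform row of a Hadamard matrix. If $w$ is a permutation, then \eqref{eq:word} equals $\sgn(w)\eps/d!=\Pi e_w$. If $w$ omits exactly one letter, the average over $\chi$ vanishes. If $w$ omits two letters, composing $\pi$ with their transposition shows that the average over $\pi$ vanishes. Hence $\Phi_Q=\Pi$.
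\end{proof}

\subsection{Balanced splittings}

To go below $d!$ we must leave the signed permutation matrices. Call a random splitting $W$ of type $\alpha$ \emph{balanced} if
\[
\E{\omega(W)}=\frac{\alpha!}{d!}\,\eps,\qquad d=|\alpha|.
\]
By \eqref{eq:omega}, it is enough that $\E{\omega(W)}$ be some multiple of $\eps$. Let $r(\alpha)$ be the least number of values of a balanced splitting of type $\alpha$. Reordering the entries of $\alpha$ only permutes tensor factors, up to a fixed sign, so it does not change $r(\alpha)$. Neither does deleting zero entries. By \eqref{eq:laplace} a uniform coordinate splitting is balanced, so
\begin{equation}\label{eq:trivial}
r(\alpha)\le d!/\alpha! .
\end{equation}
We write $1^d$ for the vector of $d$ ones.

\begin{lemma}\label{lem:lines}
There is an orthogonal ensemble in $\MM_{d,d}$ of size at most $2^dr(1^d)$ that is both local and global.
\end{lemma}
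\begin{proof}
Let $W$ be a balanced splitting into lines that takes $r(1^d)$ values. Let the $i$th column of $Q$ be a unit vector in $W_i$, with an independent uniform sign. Then $Q$ and $QE_\chi$ have the same distribution, so $\Phi_Q=\Phi_Q\Phi_{E_\chi}$. By Lemma~\ref{lem:mix}, $\Phi_Q$ kills $e_w$ unless $w$ is a permutation. Moreover,
\[
\Phi_Q(e_1\otimes\dots\otimes e_d)=\E{\omega(W)}=\eps/d!,
\]
and $\Phi_Q$ commutes with permutations of the tensor factors. Hence $\Phi_Q=\Pi$, and $Q$ is global. Since $Q$ and $\pm Q$ have the same distribution, $Q$ is local by Theorems~\ref{thm:global}(c) and~\ref{thm:local}(a).
\end{proof}

Balanced splittings can be combined in two ways. The first is Laplace expansion, which Derksen \cite{derksen} used to turn a saving for one small determinant into an exponential saving for large ones. The second lets us collect an exponential saving at each of the logarithmically many levels of a recursion.

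\begin{lemma}\label{lem:refine}
Suppose that $\beta$ \emph{refines} $\alpha$, meaning that $\beta$ is the concatenation of vectors $\beta^{(i)}$ with $|\beta^{(i)}|=\alpha_i$. Then $r(\beta)\le r(\alpha)\prod_ir(\beta^{(i)})$.
\end{lemma}
\begin{proof}
Take independent balanced splittings $W$ of type $\alpha$ and $Y^{(i)}$ of type $\beta^{(i)}$, each with as few values as possible. For each value of $W$, fix isometries $Q_i:\R^{\alpha_i}\to W_i$. Split each $W_i$ further as $Q_iY^{(i)}$. The resulting splitting has type $\beta$, and its tensor is
\[
\mydet{Q_1\ \cdots\ Q_n}\ \bigotimes_iQ_i^{\otimes\alpha_i}\omega(Y^{(i)}).
\]
Averaging over the $Y^{(i)}$ gives $(\beta!/\alpha!)\,\omega(W)$. Averaging over $W$ then gives $(\beta!/d!)\,\eps$.
\end{proof}

\begin{lemma}\label{lem:blocks}
Let $r_n(d)$ be the sum of $r(\alpha)$ over all $\alpha\in\N^n$ with $|\alpha|=d$. Then
\[
r_n(d'+d'')\le r_n(d')\,r_n(d'').
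\]
\end{lemma}
\begin{proof}
Splittings $W'$ of $\R^{d'}$ and $W''$ of $\R^{d''}$, of types $\alpha'$ and $\alpha''$, give a splitting $W'\oplus W''$ with parts $W_i'\oplus W_i''$. For fixed types, $\omega(W'\oplus W'')$ is a bilinear function of $\omega(W')$ and $\omega(W'')$: one takes the wedge product of corresponding factors, and multiplies by a sign that depends only on $\alpha'$ and $\alpha''$.

Write a uniform coordinate splitting of type $\alpha$ as $W'\oplus W''$. Conditionally on the types $(\alpha',\alpha'')$, the two summands are independent uniform coordinate splittings. By bilinearity, we may replace them with any independent balanced splittings of these types without changing the expectation of $\omega$. Hence
\[
r(\alpha)\le\sum_{\substack{\alpha'+\alpha''=\alpha\\ |\alpha'|=d'}}r(\alpha')\,r(\alpha'').
\]
Now sum over $\alpha$.
\end{proof}

The initial saving comes from reflection groups.

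\begin{lemma}\label{lem:orbit}
Let $G\subseteq O(d)$ be an irreducible finite reflection group. If a subgroup $H$ preserves each part of a splitting of type $\alpha$, then $r(\alpha)\le|G|/|H|$. In particular, if $a_1+\dots+a_g+g-1=d$, then
\begin{equation}\label{eq:simplex}
r(a_1,\dots,a_g,1^{g-1})\le\frac{(d+1)!}{\prod_i(a_i+1)!}.
\end{equation}
\end{lemma}
\begin{proof}
Let $W$ be the splitting and let $Q$ be uniform on $G$. By \eqref{eq:omega}, \eqref{eq:crit} and Theorem~\ref{thm:global}(b), we have $\E{\omega(QW)}=\Pi\,\omega(W)$. So $QW$ is balanced, and it takes at most $|G|/|H|$ values.

For \eqref{eq:simplex}, let $G=S_{d+1}$ act on $\one^\perp\subseteq\R^{d+1}$. Cut $[d+1]$ into blocks of sizes $a_i+1$, and let $H$ be the subgroup that preserves each block. Let $W_i$ consist of the vectors in $\one^\perp$ supported on the $i$th block. The orthogonal complement of these subspaces in $\one^\perp$ has dimension $g-1$. Its vectors are constant on blocks, so $H$ fixes it pointwise. Split it into orthogonal lines in any way.
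\end{proof}

\begin{example}
The reflection group $D_4$ has order $192$, and the reflections in four mutually orthogonal roots generate a subgroup of order $16$. So $r(1^4)\le12$. This recovers the twelve-term formula of Ju, Kim and Kim for the $4\times4$ determinant \cite{kjk,jkk}.
\end{example}

\begin{lemma}\label{lem:eight}
We have $r_8(8)\le7002976=8^{8\gamma}$, where $\gamma=0.9474\ldots$
\end{lemma}
\begin{proof}
For $|\alpha|=8$ put $\theta(\alpha)=r(\alpha)\,\alpha!/8!$. Then $r_8(8)$ is the sum, over all $8^8$ colorings $[8]\to[8]$, of $\theta$ evaluated at the type of the coloring. By \eqref{eq:trivial} and Lemma~\ref{lem:refine}, $\theta$ is at most $1$ and does not increase under refinement. By \eqref{eq:simplex},
\[
\theta(2,2,2,1,1)\le\tfrac13,\qquad
\theta(3,2,1,1,1)\le\tfrac38,\qquad
\theta(4,3,1)\le\tfrac9{20},\qquad
\theta(5,2,1)\le\tfrac12 .
\]
We sort the types into three classes, ignoring order and zero entries. The set $[8]$ has $1$, $127$, $966$ and $1701$ partitions into one, two, three and four blocks, respectively. It has $105$ partitions of shape $(2,2,2,2)$ and $70$ of shape $(4,1,1,1,1)$.
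\begin{itemize}
\item For $(2,2,2,2)$ and the types with at most three parts, we use $\theta\le1$. The number of colorings is
\[
105\cdot1680+8+127\cdot56+966\cdot336=508096.
\]
\item The other types with four parts are $(5,1,1,1)$, $(4,2,1,1)$, $(3,3,1,1)$ and $(3,2,2,1)$. Each of these, and also $(4,1,1,1,1)$, refines $(4,3,1)$ or $(5,2,1)$. So $\theta\le\frac12$. The number of colorings is
\[
(1701-105)\cdot1680+70\cdot6720=3151680.
\]
\item Every remaining type refines $(2,2,2,1,1)$ or $(3,2,1,1,1)$, so $\theta\le\frac38$. The number of colorings is
\[
8^8-508096-3151680=13117440.
\]
\end{itemize}
Hence $r_8(8)\le508096+1575840+4919040=7002976$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}(c)]
By \eqref{eq:trivial}, $r_8(j)\le8^j$ for all $j$. Dividing an arbitrary integer $b\ge0$ by $8$ with remainder, and applying Lemmas~\ref{lem:blocks} and~\ref{lem:eight}, we get
\begin{equation}\label{eq:level}
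r(\alpha)\le r_8(b)\le8^7\cdot8^{\gamma b}\qquad\text{for all }\alpha\in\N^8\text{ with }|\alpha|=b.
\end{equation}

Let $h=\lceil\log_8d\rceil$, so that $d\le8^h<8d$. Start from the single part $d$. In each of $h$ rounds, divide every part into eight nonnegative integers that are as equal as possible. At the end every part is $0$ or $1$.

We apply Lemma~\ref{lem:refine} and \eqref{eq:level} at each division. The parts divided in any one round sum to $d$, and the total number of divisions is $(8^h-1)/7<8d/7$. Therefore
\[
r(1^d)\le8^{8d}\cdot8^{\gamma dh}\le8^{9d}\,d^{\gamma d}.
\]
Since $\gamma<0.948$, Lemma~\ref{lem:lines} gives the required ensemble. The final assertion follows from $d!\ge(d/e)^d$.
\end{proof}

\section{Open Problems}\label{sec:open}

The main question left open is the least size of an orthogonal global ensemble. We have placed it between $\frac12\binom{2d}{d}$ and $C^dd^{\,0.948d}$. The exponent was not optimized, and the upper bound improves on $d!$ only for very large $d$. By \eqref{eq:waring}, an ensemble of size $2^{O(d)}$ would give an exponential bound on the Waring rank of the determinant. A superexponential lower bound for ensembles might be easier than one for Waring rank, since it could use both positivity and orthogonality.

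For the local identity, a factor of about $m/2$ remains in Theorem~\ref{thm:local}(b). The gap is larger if the matrices must be orthogonal. In that case the lower bound is still $\binom{2m}{m}$, while the construction in Theorem~\ref{thm:small}(a) with $n=2$ gives $8^m$. Is there an orthogonal minor-orthogonal ensemble of size $4^{m+o(m)}$?

\end{document}
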